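\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{constr}[subsection]{Construction}
\newtheorem{exa}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[subsection]{Remark}
\DeclareMathOperator{\Sht}{Sht}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Ecal}{\mathcal E}
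\newcommand{\Rcal}{\mathcal R}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Vcal}{\mathcal V}
\newcommand{\blambda}{\boldsymbol\lambda}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\spl}{\mathrm{sp}}
\newcommand{\Iy}{\mathsf I_y}

\title[Cohomology of non-proper stacks of $\Dcal^\times$-shtukas]{On the cohomology of non-proper moduli stacks of $\Dcal^\times$-shtukas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\Dcal$ be a maximal order in a quaternion division algebra $D$ over a global function field of odd characteristic. We determine the compactly supported intersection cohomology of the moduli stacks of $\Dcal^\times$-shtukas in every degree, for any number of legs and any bounds. When Lau's properness criterion fails, Eisenstein classes appear although $D^\times$ has no Eisenstein series, and their Hecke eigenvalues need not be automorphic for $D^\times$. The proof specialises legs to the ramified places and uses the unramified geometric Langlands theorem for $\GL_2$. For division algebras of any index, we also decide exactly when these stacks are quasi-compact over ramified legs.
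\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Automorphic forms account for all of the cohomology of a Shimura variety. For a group that is anisotropic modulo its centre this is Matsushima's formula, and the cohomology is pure. In general it is a theorem of Franke \cite{Fra}, and one needs Eisenstein series attached to rational parabolic subgroups, as in Harder's work on $\GL_2$ \cite{Har}.

Now let $F$ be the function field of a smooth projective geometrically connected curve $X$ over $\FF_q$. Let $D$ be a central division algebra over $F$ of index $d$, with set of ramified places $S$ and maximal order $\Dcal$. Fix an id\`ele $a$ of positive degree and a tuple $\blambda=(\lambda_i)_{i\in I}$ of dominant coweights of $\GL_d$ of total degree zero. Write $\Sht^{\leqslant\blambda}\to X^I$ for the stack of $\Dcal^\times$-shtukas bounded by $\blambda$, modulo $a^\ZZ$. L.~Lafforgue \cite{LLaf}, Ng\^o \cite{Ngo} and Lau \cite{Lau04} studied these stacks as counterparts of compact Shimura varieties, and used the trace formula to describe their cohomology when they are proper. Properness, however, is the exception.

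\begin{thm}[Lau \cite{Lau07}; Choi--Kim--Park \cite{CKP}]\label{thm:lau}
The stack $\Sht^{\leqslant\blambda}$ is proper over $X^I$ if and only if its restriction to $(X\setminus S)^I$ is proper over $(X\setminus S)^I$, if and only if
\begin{equation*}\tag{$L_m$}
\sum_{y\in S}[m\inv_y(D)]>\sum_{i\in I}\sum_{j=1}^{d-m}\lambda_{i,j}
\end{equation*}
holds for all $0<m<d$. Here $[-]$ denotes the representative in $[0,1)$.
\end{thm}

For a given $D$, these inequalities fail as soon as the relative dimension is large. Counting points then gives at most the alternating sum of the cohomology groups, and as far as we know the individual groups have not been determined. We determine them for quaternion algebras.

Let $d=2$, $s=|S|$, and let $r=\sum_i(\lambda_{i,1}-\lambda_{i,2})$ be the relative dimension. Both $r$ and $s$ are even, and $(L_1)$ says that $r<s$. Put $E=\overline\QQ_\ell$ and $U=X\setminus S$, and let $\Gamma$ be the Weil group of $U$. Let $W$ be the representation of $\GL_2^I$ of highest weight $\blambda$. Let $W[k]$ be the subspace on which the diagonally embedded element $\diag(z,z^{-1})$ acts by $z^k$. For a geometric point $\bar x$ of $U^I$, set
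\[
H^n(W)\coloneqq I\!H_c^{n+r}(\Sht^{\leqslant\blambda}_{\bar x},E)(r/2).
\]
This is a representation of $\Gamma^I$ with a commuting Hecke action. Finally, let $\mathcal X$ be the finite set of pairs $\chi=(\chi_1,\chi_2)$ of characters of $\Pic(X)$ such that
\[
\chi_1\chi_2(a)=1\quad\text{and}\quad\chi_1(y)=\chi_2(y)\text{ for all }y\in S,
\]
and put $\sigma_\chi=\chi_1(-\tfrac12)\oplus\chi_2(\tfrac12)$.

\begin{thm}\label{thm:main}
Suppose that $d=2$ and that $q$ is odd. Then $H^n(W)$ is the direct sum of the following generalised Hecke eigenspaces.
\begin{enumerate}
\item For each infinite-dimensional automorphic representation $\pi$ of $D^\times(\mathbb A)/a^\ZZ$ of level $\Dcal^\times$, one copy of $W$ in degree $n=0$. The group $\Gamma^I$ acts on it through the Langlands parameter $\sigma_\pi$.
\item For each $\chi\in\mathcal X$, a summand $\bigoplus_k M^n_{\chi,k}\otimes W[k]$ with the Hecke eigenvalues of $\sigma_\chi$. Up to semisimplification, $\Gamma^I$ acts on $W[k]$ through $\sigma_\chi$ and trivially on $M^n_{\chi,k}$.
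\end{enumerate}
If $\chi_1\ne\chi_2$, the non-zero multiplicity spaces are
\begin{equation}\label{eq:generic}
M^{-j}_{\chi,-s-2m}\cong{\textstyle\bigwedge^j}(E^{s-1})\otimes\Sym^m(E^s)\qquad(m\geq0,\ 0\leq j\leq s-1).
\end{equation}
If $\chi_1=\chi_2$, they are $M^k_{\chi,k}\cong E$ for even $k>-s$, and the spaces
\begin{equation}\label{eq:trivial}
M^{-j}_{\chi,-s-2m}\ \text{ of dimension }\ \binom{m+s-1}{j}\binom{m+s-2-j}{m}
\end{equation}
for $m\geq0$ and $0\leq j\leq s-2$.
\end{thm}

Since $W[-s]\neq0$ exactly when $r\geq s$, the cohomology is pure if and only if the stack is proper. The pairs with $\chi_1=\chi_2$ correspond to the one-dimensional automorphic representations. The pairs with $\chi_1\ne\chi_2$ exist whenever $\Pic(U)\ne0$, and they correspond to no automorphic representation of $D^\times$ of any level. So \emph{the analogue of the theorems of Matsushima and Franke is false for shtukas}. The non-automorphic classes cancel in the alternating sum (Remark~\ref{rmk:euler}), and therefore point counts do not see them.

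The source of these classes is the fibre in which one leg lies over each ramified place. That fibre is assembled from stacks of $\GL_2$-shtukas, in the manner of the \v Cerednik--Drinfeld uniformisation (\emph{cf.} \cite{Dri76}, \cite{Stu}, \cite{Hau}). For $r=s$ it resembles a Hilbert modular variety, and $\bigwedge^\bullet(E^{s-1})$ is the cohomology of the group of $S$-units.

To reach all $r$ without constructing a compactification, we treat all $W$ together, following Lafforgue and Zhu \cite{LZ}. The monodromy operators $N_y$ at the places $y\in S$ then make $\bigoplus_kM^n_{\chi,k}$ a graded module over a polynomial ring in $s$ variables. The main geometric observation is that the Koszul complex of the $N_y$ involves only \emph{unramified} $\GL_2$-shtukas: each $N_y$ gets replaced by the Laplacian of the tree at $y$. The theorem of Gaitsgory and Raskin \cite{GR} computes this complex. We then recover the module from its Koszul complex, using weights and Theorem~\ref{thm:lau}. The answer has the shape suggested by Zhu's conjectural spectral description of shtuka cohomology \cite[\S4.7]{Zhu}.

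The fibre just described is not quasi-compact. Choi, Kim and Park point out that quasi-compactness of $\Sht^{\leqslant\blambda}$ is open in general \cite[Remark~3.15]{CKP}, and they give sufficient conditions. We settle this for every $d$ and $q$.

\begin{thm}\label{thm:qc}
Put $S_m=\{y\in S\mid m\inv_y(D)\ne0\}$. The stack $\Sht^{\leqslant\blambda}$ fails to be of finite type if and only if, for some $0<m<d$, both $(L_m)$ and $(L_{d-m})$ fail and at least $|S_m|$ of the $\lambda_i$ are non-central.
\end{thm}

We do not obtain Theorem~\ref{thm:main} for $d>2$ or with level structures, where our method would need a ramified form of \cite{GR}. The assumption that $q$ is odd is made only in order to quote \cite{GR}.

Notation is fixed in \S\ref{sec:notation}, and Theorem~\ref{thm:qc} is proved in \S\ref{sec:qc}, which the later sections do not use. We introduce the graded modules in \S\ref{sec:spectral} and describe their Koszul complexes in \S\ref{sec:fibres}. These are computed in \S\ref{sec:split}, and Theorem~\ref{thm:main} follows in \S\ref{sec:monodromy}.

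\section{Notations and Preliminaries}\label{sec:notation}

\subsection{General conventions}
We use the definitions of \cite[\S3]{CKP} for stacks of shtukas over $X^I$, and always divide by $a^\ZZ$ unless we say otherwise. A breve denotes base change to $\overline\FF_q$, and $\tau$ is the Frobenius of the test scheme. For a place $x$ we put $q_x=q^{\deg x}$.

We fix $\ell\nmid q$ and an isomorphism $E\cong\mathbb C$, which defines weights and half Tate twists. Frobenius elements are geometric. For each $y\in S$ we fix a geometric point $\bar y$ over $y$, an inertia group $\Iy\to\Gamma$, and a Frobenius element $\Phi_y$ in the corresponding decomposition group.

\subsection{Cohomology of shtukas}\label{ssec:coh}
Suppose that $d=2$. Let $\check G=\GL_{2,E}$, with diagonal torus $\check T$ and standard representation $V$. Any representation $W$ of $\check G^I$ gives a Satake sheaf $\Scal_W$ on the stack of shtukas over $U^I$. We normalise it to be perverse and pure of weight zero on the fibres. Let $\mathcal H(W)$ be its direct image with compact support on $U^I$, and let $H^n(W)$ be the stalk of the $n$th cohomology sheaf. This extends the definition in the introduction. Let $H^n_\spl(W)$ be the corresponding group for unramified $\GL_2$-shtukas. We use the following facts.
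\begin{enumerate}
\item The cohomology sheaves are ind-lisse, and the partial Frobenius morphisms make their stalks into representations of $\Gamma^I$ \cite{Xue}. These are compatible with fusion of legs \cite{VLaf}.
\item Over $U^I$ the stacks for $D$ are of finite type \cite[Proposition~1.11]{Lau07}, so $H^n(W)$ is finite-dimensional. For irreducible $W$ it vanishes unless the diagonal centre of $\check G$ acts trivially on $W$.
\item At an unramified place $v$, the Hecke operator attached to a class function $f$ on $\check G$ acts as the excursion operator attached to $f$ and $\Fr_v$ \cite[Proposition~6.2]{VLaf}.
\end{enumerate}
We also use Drinfeld's lemma: a lisse sheaf on $\breve U^I$ with commuting partial Frobenius isomorphisms is a continuous representation of $\Gamma^I$.

\section{Quasi-compactness}\label{sec:qc}

In this section $d$ and $q$ are arbitrary. Fix $0<m<d$ and legs $\bar x\in X(\overline\FF_q)^I$. For a place $x$, let $\lambda_x$ be the sum of the $\lambda_i$ whose leg lies over $x$. Let $l_x$ and $u_x$ be the sums of the $m$ smallest and of the $m$ largest entries of $\lambda_x$. Consider the following conditions on rational numbers $(e_x)_x$:
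\begin{equation}\label{eq:ex}
e_x\equiv m\inv_x(D)\bmod\ZZ,\qquad l_x\leq e_x\leq u_x,\qquad\textstyle\sum_xe_x=0.
\end{equation}

\begin{lem}\label{lem:ex}
The conditions \eqref{eq:ex} have a solution if and only if $(L_m)$ and $(L_{d-m})$ both fail and every place of $S_m$ carries a non-central leg.
\end{lem}

\begin{proof}
The first two conditions can be met at $x$ unless $x\in S_m$ and $l_x=u_x$. The equality $l_x=u_x$ means that all legs over $x$ are central. When they can be met, $e_x$ runs in steps of $1$ from $l_x+[m\inv_x(D)]$ to $u_x-[-m\inv_x(D)]$. By reciprocity $\sum e_x$ is an integer. It therefore takes the value $0$ if and only if
\[
\sum_x[m\inv_x(D)]\leq-\sum_xl_x\quad\text{and}\quad\sum_x[-m\inv_x(D)]\leq\sum_xu_x.
\]
As $\blambda$ has total degree zero, these are the negations of $(L_m)$ and $(L_{d-m})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qc}]
If all $\overline\FF_q$-points of $\Sht^{\leqslant\blambda}$ are irreducible shtukas, then the stack is of finite type; see \cite[Lemma~3.20 and the proof of Proposition~3.18]{CKP}. Otherwise some point has a $\Dcal$-stable subshtuka whose generic fibre is a simple $(D,\varphi)$-space $N$ of dimension $dm$, with $0<m<d$. Put $e_x=\deg(N_x)/d$. The congruence in \eqref{eq:ex} is \cite[Lemma~5.10]{CKP}. The number $de_x$ is the total index of the modifications of the subshtuka over $x$, so it lies between $dl_x$ and $du_x$ \cite[proof of Lemma~6.5]{CKP}. These indices add up to zero, because $\tau$ preserves degrees. Lemma~\ref{lem:ex} now gives the condition of the theorem.

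Conversely, suppose that this condition holds for $m$. Put the legs over pairwise distinct places, with a non-central leg over each place of $S_m$, and choose a solution of \eqref{eq:ex}. Let $\Sigma$ consist of $S$ and the places carrying a leg. Choose a separable extension $L/F$ of degree $m$ with a single place over each $x\in\Sigma$. Since $\sum e_x=0$, there is $\Pi\in L^\times\otimes\QQ$ of local degree $e_x$ at these places and $0$ at all others.

Let $L_0$ be the smallest intermediate field with $\Pi\in L_0^\times\otimes\QQ$, and let $N_0$ be a simple $(D,\varphi)$-space attached to $(L_0,\Pi)$. By \cite[Corollary~5.5]{CKP}, the field $L$ splits the endomorphism algebra of $N_0$, and hence $\dim N_0$ divides $dm$. Let $N$ be the multiple of $N_0$ of dimension $dm$. It is isoclinic of slope $e_x/m$ at every $x$ \cite[Proposition~5.9]{CKP}. In the same way we find $N'$ of dimension $d(d-m)$ and slopes $(\deg\lambda_x-e_x)/(d-m)$.

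The inequalities $l_x\leq e_x\leq u_x$ say that the Newton point of the $D^\times$-isoshtuka $N\oplus N'$ at $x$ is at most $\lambda_x$. So its local class lies in $B(D_x^\times,\lambda_x)$. By \cite[Theorem~A]{He} there is a local lattice on which Frobenius has $\lambda_x$-admissible relative position, and the admissible locus is the fibre of the bound \cite[\S4.1]{CKP}. Gluing these lattices gives a point of $\Sht^{\leqslant\blambda}$ with generic fibre $N\oplus N'$.

At a place $v\notin\Sigma$, we may replace the lattice by $\varpi_v^{-n}\Lambda\oplus\Lambda'$, where $\Lambda\subset N_v$ and $\Lambda'\subset N_v'$ are fixed Frobenius-invariant $\Dcal_v$-lattices. As $n\to\infty$, the degree of the subbundle defined by $N$ tends to infinity, while the quotient bundle does not change. So the image of $\Sht^{\leqslant\blambda}$ in $\Bun_{\GL_{d^2}}/a^\ZZ$ is not quasi-compact.
\end{proof}

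\section{Review of the spectral decomposition}\label{sec:spectral}

From now on $d=2$ and $q$ is odd.

\subsection{Systems}
A \emph{system} $A$ is a family of $E$-linear functors $W\mapsto A(W)$, from representations of $\check G^I$ to representations of $\Gamma^I$, with compatible fusion isomorphisms for all maps of finite sets. Thus $H^n$ and $H^n_\spl$ are systems. Let $\Rcal$ be the coordinate ring of the scheme of homomorphisms from the abstract group $\Gamma$ to $\check G$, and let $\rho\colon\Gamma\to\check G(\Rcal)$ be the universal homomorphism. By the construction of Drinfeld, Lafforgue and Zhu \cite{LZ}, systems are the same as $\check G$-equivariant $\Rcal$-modules $\mathcal A$. Here $\mathcal A$ is the value of $A$ on the regular representation, and
\[
A(W)=(\mathcal A\otimes W)^{\check G},
\]
with $(\gamma_i)\in\Gamma^I$ acting by $(\rho(\gamma_i))$. The elements of $\Rcal^{\check G}$ act by the excursion operators.

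Call $A$ \emph{finite} if every $A(W)$ is finite-dimensional and continuous. A finite system is the direct sum of its generalised eigenspaces $A_\sigma$ for $\Rcal^{\check G}$. These are indexed by continuous semisimple representations $\sigma\colon\Gamma\to\check G(E)$. By \S\ref{ssec:coh}(3) and Chebotarev's theorem, the $H^n_\sigma$ are the generalised Hecke eigenspaces. If $H^n_\sigma\ne0$, then $\det\sigma$ is a character of the finite group $\Pic(X)/a^\ZZ$.

\begin{lem}\label{lem:eigen}
Let $A$ be finite, with $A_\sigma\ne0$, and let $V'$ be $V$ or $V^*$. For $\gamma\in\Gamma$, every eigenvalue of $\sigma(\gamma)$ on $V'$ is an eigenvalue of $\gamma$ on the first leg of some $A_\sigma(V'\boxtimes W)$.
\end{lem}

\begin{proof}
If $\alpha$ is such an eigenvalue, then $\det(\rho(\gamma)-\alpha\mid V')$ is locally nilpotent on $\mathcal A_\sigma$. Hence $\rho(\gamma)-\alpha$ is not injective on $\mathcal A_\sigma\otimes V'$. This space is a direct sum of spaces $A_\sigma(V'\boxtimes W)$.
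\end{proof}

\begin{prop}[\emph{Cf.} \cite{LZ}]\label{prop:irred}
The summands $H^n_\sigma(W)$ with $\sigma$ irreducible are those listed in Theorem~\ref{thm:main}(1).
\end{prop}

\begin{proof}
Over the irreducible locus, $\Spec\Rcal\to\Spec\Rcal^{\check G}$ is a $\mathrm{PGL}_2$-torsor \cite{Pro}. The module attached to $H^n$ is $\mathrm{PGL}_2$-equivariant, so its $\sigma$-part is $\Rcal\otimes_{\Rcal^{\check G}}H^n_\sigma(\mathbf 1)$. Now $H^n(\mathbf 1)$ vanishes for $n\ne0$, and $H^0(\mathbf 1)$ is the space of automorphic forms of level $\Dcal^\times$. By the Jacquet--Langlands correspondence and strong multiplicity one \cite{BR}, $H^0_\sigma(\mathbf 1)$ is a line if $\sigma=\sigma_\pi$ for some $\pi$ as in the theorem, and is zero otherwise. In the first case the module is the coordinate ring of the orbit of $\sigma$, so $H_\sigma^0(W)=W$ with the stated action.
\end{proof}

\begin{constr}\label{constr:graded}
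Suppose that $\sigma=\chi_+\oplus\chi_-$, where $\chi_\pm$ has weight $\pm1$. Let $\gamma_0$ be the Frobenius at some place of $U$. Over the henselisation $R_0$ of $\Rcal^{\check G}$ at $\sigma$, the matrix $\rho(\gamma_0)$ has eigenvalues $\alpha_\pm$ whose difference is a unit. Therefore
\[
\Spec(\Rcal\otimes_{\Rcal^{\check G}}R_0)=\check G\times^{\check T}\Spec R,
\]
where $\Spec R$ is defined by $\rho(\gamma_0)=\diag(\alpha_+,\alpha_-)$. The ring $R$ is graded, with $R_0$ in degree zero. The lower left entries of $\rho$ have degree $-2$, and the upper right entries have degree $2$.

Let $A$ be a finite system on whose module the centre of $\check G$ acts by a single character. Then $A_\sigma$ corresponds to a graded $R$-module $\bigoplus_kA_k$. For $W$ with the matching central character, we have
\begin{equation}\label{eq:graded}
A_\sigma(W)=\bigoplus_kA_k\otimes W[k].
\end{equation}
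The diagonal element $\gamma_0$ has weight $k$ on the $k$th summand. The maximal ideal of $R_0$ is nilpotent on each $A_k$. Taking traces, we see that the semisimplification of \eqref{eq:graded} is given by the action of $\sigma$ on the $W[k]$.

Let $y\in S$. Project the standard basis of $R^2$ onto the two eigenlines of $\rho(\Phi_y)$. This gives a homogeneous basis, since the relevant coordinates lie in $R_0$ and equal $1$ at $\sigma$. So for $V'=V$ or $V^*$, the part of $A_\sigma(V'\boxtimes W)$ on which $\Phi_y$ has weight $\pm1$ in the first leg is $\bigoplus_kA_{k\pm1}\otimes W[k]$. Fix $\iota_y\in\Iy$ generating the maximal pro-$\ell$ quotient, and define
\[
N_y\in R_{-2}
\]
to be the lower left entry of $\rho(\iota_y)$ in this basis. If $\Iy$ acts unipotently in the first leg for all $W$, then $\log\iota_y$ lowers the weight by $2$. So it has square zero and equals $\iota_y-1$. Up to sign, it is then multiplication by $N_y\colon A_{k+1}\to A_{k-1}$.
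\end{constr}

We write $M^n=\bigoplus_kM^n_k$ for the graded module attached to $H^n_\sigma$. Only even $k$ occur.

\begin{lem}\label{lem:weights}
We have $M^n_k=0$ if $n<k$. If $k>-s$, then $M^n_k=0$ unless $n=k$.
\end{lem}

\begin{proof}
Take $W=(V\boxtimes V^*)^{\boxtimes|k|/2}$, so that $W[k]\ne0$. Then $M^n_k$ occurs with weight $k$ in $H^n(W)$, which comes from a smooth Deligne--Mumford stack of dimension $|k|$. By \cite{Del} and cohomological dimension, $M^n_k\neq0$ forces $k\leq n\leq|k|$. If $|k|<s$, the stack is proper by Theorem~\ref{thm:lau}, and purity forces $n=k$.
\end{proof}

\section{Fibres over ramified legs}\label{sec:fibres}

\subsection{Parabolic bundles}
By a \emph{parabolic bundle} we mean a rank two bundle with a line in its fibre at each geometric point over $S$. At such a point we view it as a chain of lattices $\Lambda_i\subset\Lambda_{i+1}$ with $\Lambda_{i-2}=\varpi\Lambda_i$. Twisting by half of the point means shifting this chain by one step.

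By Tsen's theorem, $\breve\Dcal$ is the endomorphism algebra of a parabolic bundle $\Vcal$ on $\breve X$. Tensoring with $\Vcal$ identifies $\Dcal^\times$-bundles over $\overline\FF_q$-schemes with parabolic bundles. The $\breve\Dcal$-stable lattices at each point form a single chain, so ${}^\tau\Vcal\cong\Vcal(-\Delta)$ for a half-integral divisor $\Delta$ of degree zero. The Frobenius of $\Bun_{\Dcal^\times}$ becomes $\Ecal\mapsto{}^\tau\Ecal(\Delta)$.

Since $D_y$ is a division algebra, the multiplicities of $\Delta$ over $y\in S$ add up to $\frac12$ modulo $\ZZ$. Twisting $\Vcal$ by $\Delta'$ changes $\Delta$ by $\Delta'-{}^\tau\Delta'$. By Lang's theorem for $\Pic^0$, we may thus arrange that
\[
\Delta=\tfrac12\sum_{y\in S}\epsilon_y\bar y,\qquad\epsilon_y=\pm1,\quad\sum_y\epsilon_y=0.
\]
Let $V_y\in\{V,V^*\}$ be the bound for which a modification changes the degree by $\epsilon_y$. For $T\subset S$, put $V_T=\boxtimes_{y\in T}V_y$.

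\subsection{The fibre and its strata}
Consider shtukas with legs indexed by $S\sqcup I$ and with bound $V_S\boxtimes W$. Let $Y$ be the restriction of this stack to $(\bar y)_{y\in S}\times\breve U^I$. Let $\Lambda_\bullet$ and $\Lambda'_\bullet$ be the chains of $\Ecal$ and ${}^\tau\Ecal$ at $\bar y$. The bound says that $\Lambda_i\subset\Lambda'_{i+1}$ for all $i$ if $\epsilon_y=1$, and that $\Lambda_i\supset\Lambda'_{i-1}$ for all $i$ if $\epsilon_y=-1$, with colength one. In either case this means that
\[
\Lambda_0=\Lambda'_0\quad\text{or}\quad\Lambda_1=\Lambda_1'.
\]
These two equations define closed substacks $Y_{y,0}$ and $Y_{y,1}$, with intersection $Y_{y,01}$. Near $Y$, the total space is \'etale locally a product of local models. One factor is the Schubert variety for $W$. The factor for $y$ is the Iwahori local model $uv=\varpi_y$, and its two branches correspond to $Y_{y,0}$ and $Y_{y,1}$.

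For $e\in\{0,1,01\}^S$, put $Y_e=\bigcap_yY_{y,e_y}$. Over each $y$, keep only the lattices whose parity occurs in $e_y$. This defines a map
\[
\pi_e\colon Y_e\longrightarrow\Sht_e,
\]
where $\Sht_e$ classifies $\GL_2$-shtukas with bound $W$ and with Iwahori level at those $y$ for which $e_y=01$. The chains at the conjugates of $\bar y$ are determined, through Frobenius, by the chain at $\bar y$. Hence $\pi_e$ is the fibre product of the $\PP^1$-bundles $\PP(\Ecal|_{\bar y})$, for the $y$ with $e_y\ne01$. The shtuka structure gives each of these bundles a fibrewise $q_y$-Frobenius. Its $q_y+1$ fixed points on a fibre are the points of $Y_{y,01}$.

Let $\Psi_y$ be the complex on $Y$ given by the nearby cycles of $E[1](\frac12)$ on the factor for $y$. The action of $\Iy$ on it is unipotent. Put $J_y=R\Gamma(\Iy,\Psi_y)[1]$. Write $E_0$, $E_1$ and $E_{01}$ for the constant sheaves on $Y_{y,0}$, $Y_{y,1}$ and $Y_{y,01}$. By purity, and omitting the twist $(\frac12)$, the cohomology sheaves are as follows:
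\begin{equation}\label{eq:sheaves}
\begin{aligned}
\Psi_y&:\quad E_Y,\ E_{01}(-1)&&\text{in degrees }-1,0;\\
J_y&:\quad E_Y,\ (E_0\oplus E_1)(-1),\ E_{01}(-2)&&\text{in degrees }-2,-1,0.
\end{aligned}
\end{equation}
The boundary map $(E_0\oplus E_1)(-1)\to E_Y[2]$ of $J_y$ is the Gysin map. There is also a resolution $E_Y\cong[E_0\oplus E_1\to E_{01}]$.

\begin{defn}
Let $T\subset S$, with complement $T^c$. Let $j$ and $i$ be the inclusions of $\breve U^{T^c}\times\breve U^I$ and $(\bar y)_{y\in T^c}\times\breve U^I$ into $\breve X^{T^c}\times\breve U^I$. Define $\widetilde K_T^n(W)$ to be the $n$th cohomology of
\[
i^*Rj_*\mathcal H(V_{T^c}\boxtimes W)[\,|T^c|\,].
\]
Let $K^n_T(W)$ be the summand on which $\Phi_y$ has weight $1$ for every $y\in T^c$.
\end{defn}

The cohomology sheaves of $\mathcal H$ are successive extensions of external products of lisse sheaves. So $i^*Rj_*$ can be computed one variable at a time, as the cohomology of $\Iy$, and it commutes with base change in the other variables. In particular each $K^n_T$ is a finite system, and $K^n_S=H^n$.

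Eteve and Xue \cite{EX}, extending work of Salmon \cite{Sal}, prove that nearby cycles of Satake sheaves with respect to any set of legs commute with the compactly supported direct image along the leg morphism. No properness is needed. We apply this to the legs indexed by $S$, and then take the cohomology of $\Iy$ for $y\in T^c$. On geometric fibres over $\breve U^I$, this gives
\begin{equation}\label{eq:EX}
\widetilde K^n_T(V_T\boxtimes W)\cong H^n_c\Big(Y,\ \bigotimes_{y\in T}\Psi_y\otimes\bigotimes_{y\notin T}J_y\otimes\Scal_W\Big).
\end{equation}
The isomorphism is canonical, so it respects fusion and the partial Frobenius morphisms. The element $\Phi_y$ acts through the $(\deg y)$th power of the partial Frobenius at the leg $y$.

\begin{lem}\label{lem:frob}
Filter the right side of \eqref{eq:EX} by means of \eqref{eq:sheaves}, the resolution of $E_Y$, and the Leray spectral sequences of the $\pi_e$. Consider a graded piece whose factor for $y$ has Tate twist $(-b)$ and involves $H^{2c}$ of the projective line for $y$, where $c=0$ if $e_y=01$. Then $\Phi_y$ has weight $2b+2c-1$ on this piece.
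\end{lem}

\begin{proof}
The partial Frobenius replaces the chain at the leg by the corresponding chain of ${}^\tau\Ecal(\Delta)$, and changes nothing else. So $\Phi_y$ replaces $\Lambda_\bullet$ by $\Lambda'_{\bullet+\epsilon_y}$, and exchanges $Y_{y,0}$ with $Y_{y,1}$. Its square is the twist by $\mathcal O(\epsilon_yy)$, composed with the fibrewise $q_y^2$-Frobenius of the projective line for $y$. The twist has finite order modulo $a^\ZZ$. This accounts for the term $2c$.

On the total space, $\Phi_y$ pulls back the divisor $x_y=\bar y$ to $q_y$ times itself, and it preserves the corresponding divisors for the other legs. This accounts for the term $2b$. The twist $(\frac12)$ contributes $-1$.
\end{proof}

Let $T_y$ be the standard Hecke operator at $y$ on $H^n_\spl$, let $T_y'$ be its transpose, and put
\[
\delta_y=T_yT'_y-(q_y+1)^2.
\]
Let $Q_y$ be the following bipartite graph. Its vertices are two copies of the set of rank two bundles on $X$, modulo $a^\ZZ$. Its edges are the classes of inclusions $\Ecal_0\subset\Ecal_1$ of colength one at $y$.

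\begin{prop}\label{prop:geometry}
\leavevmode
\begin{enumerate}
\item On the leg $y$ of $H^n(V_S\boxtimes W)$, the group $\Iy$ acts unipotently and $\Phi_y$ has weights $\pm1$.
\item There is a spectral sequence of systems
\[
H_p\big((\delta_y)_{y\in S};H^n_\spl\big)\Longrightarrow K_\emptyset^{n-p},
\]
where $H_p$ denotes Koszul homology.
\item The part of $K^n_{\{y\}}(V_y)$ on which $\Phi_y$ has weight $-1$ is a successive extension of subquotients of sums of copies of $H^\bullet_c(Q_y,E)$. This is compatible with the excursion operators.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from \eqref{eq:EX} with $T=S$ and Lemma~\ref{lem:frob}.

By the same lemma, only two pieces of $J_y$ have weight $1$. One is the fibrewise $H^0$ of $(E_0\oplus E_1)(-1)$, in degree $-1$. The other is the fibrewise $H^2$ of $E_Y$, in degree $0$, which agrees with that of $E_0\oplus E_1$. The Gysin map between them is the intersection matrix of the two branches. Passing from one branch to the other is pull-back and push-forward through $Y_{y,01}$, which is a Hecke operator. The sum of the two branches is a principal divisor, so the normal bundle of each has degree $-(q_y+1)$ on the projective lines. The matrix is therefore
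\[
\begin{pmatrix}-(q_y+1)&T'_y\\T_y&-(q_y+1)\end{pmatrix}.
\]

Now filter the tensor product of the $J_y$ by the canonical filtrations of its factors. On the part where every $\Phi_y$ has weight $1$, the first page is the total complex of these $s$ commuting matrices, acting on copies of $H^n_\spl(W)$. As $q_y+1$ is invertible, each two-term complex is homotopy equivalent, over the Hecke algebra, to the one given by $\delta_y$. Fusion and the partial Frobenius morphisms for the legs in $I$ do not alter the chains over $S$, so they commute with the maps $\pi_e$. This proves (2).

For (3), take $I=\emptyset$, so that the stacks $\Sht_e$ are discrete. The pieces of $\Psi_y$ of weight $-1$ are given by the fibrewise $H^0$ of $[E_0\oplus E_1\to E_{01}]$. They form the complex of finitely supported cochains on $Q_y$. The other places contribute two-term complexes as above.
\end{proof}

Suppose now that $\sigma$ is reducible and that $H^n_\sigma\neq0$ for some $n$. By fusion, Proposition~\ref{prop:geometry}(1) holds for every $H^n(V_y\boxtimes W)$. Since $\det\sigma$ has finite order, Lemma~\ref{lem:eigen} shows that
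\begin{equation}\label{eq:sigma}
\sigma=\chi_+\oplus\chi_-,\quad\chi_\pm\text{ unramified on $X$ of weight }\pm1,\quad\det\sigma(a)=1.
\end{equation}
\emph{For the rest of the paper we fix any $\sigma$ as in \eqref{eq:sigma}.} We now write $K^n_T=\bigoplus_kK^n_{T,k}$ for the graded $R$-module attached to the $\sigma$-part by Construction~\ref{constr:graded}. Throughout, $k\equiv|T|\bmod2$.

\begin{lem}\label{lem:les}
For $y\notin T$ and $T'=T\cup\{y\}$, there is a long exact sequence
\begin{equation}\label{eq:les}
\cdots\to K^n_{T',k+1}\xrightarrow{N_y}K^n_{T',k-1}\to K^n_{T,k}\xrightarrow{\partial}K^{n+1}_{T',k+1}\to\cdots
\end{equation}
whose maps are $R$-linear as $k$ varies. Moreover $K^n_{T,k}=0$ if $n<k-|T^c|$, and $M^k_k\cong K^k_{\emptyset,k+s}$.
\end{lem}

\begin{proof}
Put $A^n=K^n_{T'}(V_y\boxtimes W)_\sigma$. Inertia at $y$ acts unipotently on it, because it is built from subquotients of values of the $H^i$. The Hochschild--Serre spectral sequence makes $K^n_T(W)_\sigma$ the weight $1$ part of an extension of $(A^{n+1})^{\Iy}$ by $(A^n)_{\Iy}(-1)$. This is an extension of systems in $W$. By Construction~\ref{constr:graded}, it is equivalent to \eqref{eq:les}.

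The vanishing follows from Lemma~\ref{lem:weights} by descending induction on $T$. For $n=k-|T^c|$, it shows that $K^n_{T',k-1}\to K^n_{T,k}$ is bijective. Composing $s$ of these bijections gives the last assertion.
\end{proof}

\section{The split case}\label{sec:split}

Let $Z$ be the derived stack of rank two Weil local systems on $X$ \cite[\S24]{AGKRRVa}. It is the quotient by $\check G$ of an affine derived scheme almost of finite type. For a Weil local system $\mathcal L$, let $C(\mathcal L)$ be the fibre of $\Fr-1$ on $R\Gamma(\breve X,\mathcal L)$. The tangent complex of $Z$ at $\sigma$ is $C(\operatorname{ad}\sigma)[1]$. We use the following form of the unramified Langlands correspondence.

\begin{thm}[\cite{GR}, with \cite{AGKRRVa}, \cite{AGKRRVb}]\label{thm:GR}
Before dividing by $a^\ZZ$, the compactly supported cohomology of unramified $\GL_2$-shtukas with coefficients in $\Scal_W$ is isomorphic, as a system in $W$, to the cohomology of
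\[
R\Gamma\big(Z,\ \omega_Z\otimes W(\sigma^{\mathrm{univ}})\big).
\]
\end{thm}

This is obtained by taking the trace of Frobenius on the geometric Langlands equivalence, which \cite{GR} establishes in full for $\GL_n$. The introduction of \cite{GR} states the case without legs. For general $W$, the automorphic trace is the cohomology of shtukas by the Shtuka Conjecture, proved in \cite{AGKRRVb}. The spectral trace is the object $\omega_Z$ on $Z$, and inserting the Hecke functor for $W$ tensors it by $W(\sigma^{\mathrm{univ}})$; see \cite[\S24]{AGKRRVa}.

Put $\eta=\chi_-\chi_+^{-1}$, a character of weight $-2$. Call $\sigma$ \emph{residual} if $\eta=E(1)$. Note that $\sigma=\sigma_\chi$ for some $\chi\in\mathcal X$ if and only if $\eta(\Fr_y)=q_y^{-1}$ for all $y\in S$. In that case $\sigma$ is residual if and only if $\chi_1=\chi_2$.

\begin{prop}\label{prop:koszul}
If $\sigma$ is not of the form $\sigma_\chi$ with $\chi\in\mathcal X$, then all $K^n_\emptyset$ vanish. Otherwise, the non-zero $K^n_{\emptyset,k}$ are
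\[
K^{-j}_{\emptyset,0}\cong{\textstyle\bigwedge^j}(E^{s-1})
\]
and, if $\sigma$ is residual, $K^{k-j}_{\emptyset,k}\cong\bigwedge^j(E^s)$ for even $k>0$. The ring $R_0$ acts on them through its residue field.
\end{prop}

\begin{proof}
Complete $Z$ along the point $\sigma$ of its coarse space, and diagonalise $\gamma_0$. We obtain $\Spec(A)/\check T$, where $A$ is a graded connective commutative dg algebra. The generators of a graded minimal model of $A$ are dual to the groups $H^i(C(\operatorname{ad}\sigma))$ with $i\geq1$.

The diagonal part of $\operatorname{ad}\sigma$ contributes the ring $B=E[\![t,t']\!]$ of unramified twists. We choose coordinates so that $\eta$ deforms to $\eta\cdot(1+t)^{\deg}$ and $\det\sigma(a)$ deforms to $1+t'$. By the Riemann hypothesis for curves, $H^i(\breve X,\eta^{\pm1})$ has weight $i\mp2$. So $1$ can be an eigenvalue of Frobenius only on $H^2(\breve X,\eta)$, and this happens exactly when $\sigma$ is residual. If $\sigma$ is not residual, we conclude that $A=B$.

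If $\sigma$ is residual, there are two further generators $\xi$ and $u$. They have cohomological degrees $-1$ and $-2$, and $\check T$ acts on both through the same root. Over $B$, the complex $C(\eta\cdot(1+t)^{\deg})$ is $[B\xrightarrow{t}B]$ in degrees $2$ and $3$. This determines the differential:
\[
A=B[\xi,u],\qquad d\xi=0,\quad du=t\xi.
\]
For $m>0$, the part of $A$ of degree $m$ in $\xi$ and $u$ is thus $(B/t)[2m-1]$.

The stack $\Spec(B)/\check T$ is smooth of dimension zero, and its dualising sheaf is trivial. Hence $\omega_Z$ is given by the graded module $R\mathrm{Hom}_B(A,B)$. It consists of $B$ and, in the residual case, of the pieces $(B/t)[-2m]$ for $m>0$. Dividing by $a^\ZZ$ takes the cone of $t'$. So, by Theorem~\ref{thm:GR}, the completion of $H^\bullet_\spl$ at $\sigma$ has the graded pieces
\begin{equation}\label{eq:split}
E[\![t]\!]\ \text{ for }n=k=0,\qquad E\ \text{ for }n=k=2m>0\ \text{ if $\sigma$ is residual},
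\end{equation}
and no others. To see that $k$ is $2m$ and not $-2m$, take $W=(V\boxtimes V^*)^{\boxtimes m}$. Then $H^{2m}_\spl(W)$ is the top compactly supported cohomology, which has weight $2m$.

Put $z=\eta(\Fr_y)(1+t)^{\deg y}$. By \S\ref{ssec:coh}(3), the operator $\delta_y$ acts on \eqref{eq:split} by
\[
q_y(z+2+z^{-1})-(q_y+1)^2=q_yz^{-1}(z-q_y)(z-q_y^{-1}).
\]
This is $t$ times a unit if $\eta(\Fr_y)=q_y^{-1}$, and a unit otherwise. Completion is flat, so we may use \eqref{eq:split} to compute the $\sigma$-part of the spectral sequence in Proposition~\ref{prop:geometry}(2). For each $k$ it has at most one non-zero row. The result follows by taking the Koszul homology of $E[\![t]\!]$ and of $E$.
\end{proof}

\section{Monodromy at the ramified places}\label{sec:monodromy}

It remains to recover $M^n=K^n_S$ from the $K^n_\emptyset$. We add the places of $S$ one at a time. In this section ``degree'' refers to the index $k$.

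\begin{prop}\label{prop:free}
Suppose that $\sigma$ is not residual. Then $K^n_T$ is a free module over $E[N_y\mid y\in T]$, generated in degree $-|T|$ by a copy of $K^n_{\emptyset,0}$.
\end{prop}

\begin{proof}
For $T=\emptyset$ this follows from Proposition~\ref{prop:koszul}. Assume it for $T$ and all $n$, and let $T'=T\cup\{y\}$. By \eqref{eq:les}, the module $K^n_{T'}/N_yK^n_{T'}$ vanishes in degrees greater than $-|T'|$. The degrees of $K^n_{T'}$ are bounded above by Lemma~\ref{lem:les}, and $N_y$ lowers the degree. So $K^n_{T'}$ itself vanishes in degrees greater than $-|T'|$, for every $n$.

It follows that $\partial$ kills $K^n_{T,-|T|}$. This space generates $K^n_T$ and $\partial$ is $R$-linear, so $\partial=0$. Thus $N_y$ is injective on $K^n_{T'}$, and its cokernel is $K^n_T$ shifted by one. By the graded Nakayama lemma, $K^n_{T'}$ is free.
\end{proof}

In the residual case we need one classical computation (\emph{cf.} \cite{Dri74}).

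\begin{lem}\label{lem:graph}
If $\sigma$ is residual, then $K^n_{\{y\},k}=0$ for all $y\in S$, all $n$ and all $k<0$.
\end{lem}

\begin{proof}
The graph $Q_y$ is a finite graph with finitely many half-lines attached, and all its components are infinite \cite[II.2]{Ser}. So $H^0_c(Q_y)=0$, and there is a Hecke-equivariant exact sequence
\[
0\to E^{\pi_0(Q_y)}\to E^{\{\text{ends}\}}\to H^1_c(Q_y)\to H^1(Q_y)\to0.
\]
The dual of $H^1(Q_y)$ is a finite-dimensional Hecke-stable space of compactly supported automorphic functions, so it consists of cusp forms.

The ends are represented by the bundles $L_1(ny)\oplus L_2(-ny)$ with $n\to\infty$. They correspond to the pairs $(L_1,L_2)\in\Pic(X)^2$ modulo $(y,-y)$ and $(a,a)$. By strong approximation, the component containing an end is given by the class of $L_1L_2$. Each character $(\psi_1,\psi_2)$ of this finite group is a Hecke eigenfunction. Up to order and duality, its parameter is $\psi_1(-\frac12)\oplus\psi_2(\frac12)$. This is residual exactly when $\psi_1=\psi_2$, which means that the character comes from $\pi_0(Q_y)$.

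Hence $H_c^\bullet(Q_y)_\sigma=0$, and $K^n_{\{y\},-1}=0$ by Proposition~\ref{prop:geometry}(3). Since $K^n_{\emptyset,k}=0$ for $k<0$, the sequence \eqref{eq:les} shows that all lower degrees are generated from degree $-1$ by $N_y$.
\end{proof}

\begin{prop}\label{prop:residual}
Suppose that $\sigma$ is residual. For even $k>-s$, we have $M^k_k\cong E$ and $M^n_k=0$ for $n\ne k$. In the remaining degrees,
\begin{equation}\label{eq:series}
\sum_{m\geq0}\sum_j\dim M^{-j}_{-s-2m}\,x^mz^j=\sum_{c=1}^{s-1}\frac{z^{s-1-c}(1+z)^{c-1}}{(1-x)^c}.
\end{equation}
\end{prop}

\begin{proof}
For $k>-s$, Lemma~\ref{lem:les} and Proposition~\ref{prop:koszul} give $M^k_k\cong K^k_{\emptyset,k+s}\cong E$. The vanishing for $n\ne k$ is Lemma~\ref{lem:weights}. Below, $T'$ always denotes $T\cup\{y\}$ with $y\notin T$.

\emph{Step 1: the degrees $k>-|T|$.} Put $d_{T,k}=\sum_n\dim K^n_{T,k}$. By \eqref{eq:les},
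\[
d_{T,k}\leq d_{T',k-1}+d_{T',k+1},
\]
with equality if and only if $N_y\colon K^\bullet_{T',k+1}\to K^\bullet_{T',k-1}$ is zero. Since $d_{S,k}=1$ for $k>-s$, descending induction gives $d_{T,k}\leq2^{s-|T|}$ for $k>-|T|$. But $d_{\emptyset,k}=2^s$ for $k>0$. Ascending induction therefore forces equality throughout this range. We conclude that, for $k>-|T|$, the map $K^n_{T',k-1}\to K^n_{T,k}$ is injective, and that
\begin{equation}\label{eq:taut}
\sum_n\dim K^n_{T,k}\,z^{-n}=z^{-k}(1+z)^{s-|T|}.
\end{equation}

\emph{Step 2: for $T\neq\emptyset$, the map $\partial$ kills $K^n_{T,-|T|}$.} We must show that $N_y$ is injective on $K^\bullet_{T',1-|T|}$. Choose $y_0\in T$, and remove the other elements of $T$ one at a time. This gives an $R$-linear map from $K^\bullet_{T'}$ to $K^\bullet_{\{y_0,y\}}$. By Step~1, it embeds $K^\bullet_{T',1-|T|}$ into $K^\bullet_{\{y_0,y\},0}$. The kernel of $N_y$ on the latter space is a quotient of $K^\bullet_{\{y_0\},-1}$, which vanishes by Lemma~\ref{lem:graph}.

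\emph{Step 3: the degrees $k\leq-|T|$.} We claim that for $T\ne\emptyset$, the space $\bigoplus_{k\leq-|T|}K^n_{T,k}$ is generated in degree $-|T|$ under the operators $N_{y'}$ with $y'\in T$. For $|T|=1$ this space is zero. Suppose that the claim holds for $T$. By Step~2 and $R$-linearity, $\partial$ vanishes in all degrees $k\leq-|T|$. For these $k$ we get exact sequences
\begin{equation}\label{eq:ses}
0\to K^n_{T',k+1}\xrightarrow{N_y}K^n_{T',k-1}\to K^n_{T,k}\to0,
\end{equation}
and they imply the claim for $T'$.

Finally, put $h_T=\sum_{m\geq0}\sum_n\dim K^n_{T,-|T|-2m}\,x^mz^{-n}$. Then $h_T=0$ if $|T|=1$. For $T\ne\emptyset$, the formulas \eqref{eq:taut} and \eqref{eq:ses} give
\[
(1-x)h_{T'}=h_T+z^{|T|-1}(1+z)^{s-|T|-1}.
\]
Solving this recursion, with $c=s-|T|$, yields \eqref{eq:series}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The irreducible $\sigma$ are covered by Proposition~\ref{prop:irred}. A reducible $\sigma$ can contribute only if it satisfies \eqref{eq:sigma}, and its contribution is then given by \eqref{eq:graded}. If $\sigma$ is not residual, Propositions~\ref{prop:koszul} and~\ref{prop:free} show that the contribution vanishes unless $\sigma=\sigma_\chi$ with $\chi\in\mathcal X$, and they give \eqref{eq:generic}.

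If $\sigma$ is residual, we apply Proposition~\ref{prop:residual}. Put $b=s-2-j$. The coefficient of $x^mz^j$ in \eqref{eq:series} is
\[
\sum_{c=1}^{s-1}\binom{c-1}{b}\binom{m+c-1}{m}
=\binom{m+b}{m}\sum_{c=1}^{s-1}\binom{m+c-1}{m+b}
=\binom{m+b}{m}\binom{m+s-1}{j}
\]
for $0\leq j\leq s-2$, and is zero for other $j$. This is \eqref{eq:trivial}.
\end{proof}

\begin{rmk}
For $\chi_1\neq\chi_2$, the proof gives the action of $\Gamma^I$ itself and not only its semisimplification. The module $M^n$ is generated in its top degree. So the upper right entries of $\rho$ act by zero, and the diagonal entries act by $\chi_\pm$ by the last assertion of Proposition~\ref{prop:koszul}. The lower left entries then form a cocycle. Since $C(\eta)=0$, restriction to inertia gives $H^1(\Gamma,\eta)\cong E^S$, so this cocycle is determined by the $N_y$. Thus $\Spec E[N_y\mid y\in S]$ is the space of extensions of $\chi_+$ by $\chi_-$ on $U$, and $\Gamma^I$ acts on \eqref{eq:graded} through the universal extension.
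\end{rmk}

\begin{rmk}\label{rmk:euler}
Setting $z=-1$ in \eqref{eq:series} leaves $(1-x)^{-1}$, because $s$ is even. So for every even $k$, the sum $\sum_n(-1)^n\dim M^n_{\chi,k}$ is $1$ if $\chi_1=\chi_2$. By \eqref{eq:generic}, it is $0$ if $\chi_1\neq\chi_2$. In the Grothendieck group we obtain
\[
\sum_n(-1)^n[H^n(W)]=\sum_\pi[W(\sigma_\pi)],
\]
where $\pi$ now runs over all automorphic representations of $D^\times(\mathbb A)/a^\ZZ$ of level $\Dcal^\times$. This is the identity that the trace formula gives in the proper case. No count of points on the stacks entered our proof.
\end{rmk}

\begin{exa}
Let $X=\PP^1$, let $S$ consist of two places of degree $2$, and let $\blambda=((1,0),(0,-1))$. The fibres of $\Sht^{\leqslant\blambda}$ over $U^2$ are smooth non-proper surfaces, and $\Pic(U)=\ZZ/2\ZZ$. By Theorem~\ref{thm:main}, their $H^1_c$ is non-zero. It has one line for each $\chi\in\mathcal X$ with $\chi_1/\chi_2=(-1)^{\deg}$. Up to a twist of finite order, $T_v$ acts on this line by $1+(-1)^{\deg v}q_v$. No automorphic form on $D^\times$ has these eigenvalues.
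\end{exa}

\end{document}
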